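\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,booktabs,makecell,graphicx}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\GFT}{\operatorname{GFT}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\FB}{\operatorname{FB}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\med}{\operatorname{median}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hy}{\widehat{y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\xhdr}[1]{\par\vspace{2mm}\noindent{\bf #1}}

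\title{Tight Sample Complexity of Second-Best Bilateral Trade,\\ With and Without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how many samples it takes to learn a bilateral-trade mechanism that is Bayesian incentive compatible, interim individually rational, ex-ante weakly budget balanced, and close to the second-best gains from trade $\SB(D)$. \citet{SLW} answered this question for regular distributions up to logarithmic factors. We close all of their gaps and also settle the case of arbitrary bounded distributions.

Let $\gamma$ be the failure probability. For arbitrary product distributions on $[0,h]^2$, additive error $\eps$ takes $\Theta(h^2\eps^{-2}\log\frac1\gamma)$ samples. If $h/\SB(D)\le\kappa$, a $(1-\alpha)$-approximation takes $\Theta(\kappa\alpha^{-2}\log\frac1\gamma)$ samples for regular distributions and $\Theta(\kappa\log\kappa\cdot\alpha^{-2}\log\frac1\gamma)$ samples for arbitrary ones. Regularity is therefore worth exactly one logarithmic factor. For a monotone-hazard-rate buyer and a regular seller with $\E[B]/\SB(D)\le\chi$, the answer is $\Theta(\chi\alpha^{-2}\log\frac1\gamma)$. One polynomial-time learner, given only $\gamma$ and the samples, attains all four bounds.
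\end{abstract}

\section{Introduction}\label{sec:intro}

In bilateral trade, a buyer with value $B\sim D_B$ meets a seller with an independent cost $S\sim D_S$, and a sale creates gains from trade (GFT) of $B-S$. Selling whenever $B>S$ gives the first-best GFT, $\FB(D)=\E[(B-S)^+]$, where $D=D_B\times D_S$. \citet{MS} showed that this value is in general out of reach for mechanisms that are Bayesian incentive compatible (BIC), interim individually rational (IIR), and ex-ante weakly budget balanced (WBB). The best value such mechanisms can reach is the second-best GFT, $\SB(D)$.

A second-best mechanism is tuned to the prior. It runs a deficit on some profiles and recovers the money on others, so a small error in the prior can make it infeasible. \citet{SLW}, taking up a question of \citet{BFN}, showed that a nearly optimal feasible mechanism can nevertheless be learned from samples. All of their upper bounds assume that both marginals are regular. In each of their three regimes, the upper and lower bounds are also at least two logarithmic factors apart. This leaves the following question.
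\begin{quote}
\emph{What is the exact order of the sample complexity of second-best bilateral trade, and does it depend on regularity?}
\end{quote}

We answer both parts. For regular distributions, none of the extra logarithms in the known upper bounds is needed. Without regularity, additive approximation is no harder, while multiplicative approximation is harder by a factor $\Theta(\log(h/\SB(D)))$.

\subsection{Our Results and Techniques}

Table~\ref{tab:results} compares our bounds with those of \citet{SLW}, which are to our knowledge the best previously known. Our upper bounds all follow from one guarantee for one learner (Theorem~\ref{thm:main}). The learner is not told the support, the target accuracy, or whether $D$ is regular. Its output is dominant-strategy incentive compatible (DSIC) and ex-post individually rational, and with probability $1-\gamma$ it is WBB, at every sample size. Two ideas drive the analysis.

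\begin{table}[t]
\centering
\caption{Samples per marginal. Here $\ell=\Theta(\log\frac1\gamma)$, $\kappa$ bounds $h/\SB(D)$, and $\chi$ bounds $(\E[B]+\E[S])/\SB(D)$. The last column hides only universal constants. Its lower bounds hold once $\eps/h$, $\alpha$, $1/\kappa$ and $1/\chi$ are below a universal constant.}
\label{tab:results}
\medskip
\resizebox{\textwidth}{!}{
\begin{tabular}{lcccc}
\toprule
\textbf{Setting} & \textbf{Guarantee} & \textbf{Previous upper bound} & \textbf{Previous lower bound} & \textbf{This paper}\\
\midrule
$[0,h]^2$, arbitrary & $\SB(D)-\eps$ &
\makecell{$O\big(\frac{h^2\ell}{\eps^2}\log^2\frac h\eps\big)$\\ (regular, $\eps\le c\SB(D)$)} &
$\Omega\big(\frac{h^2}{\eps^2}\big)$ &
\makecell{$\Theta\big(\frac{h^2\ell}{\eps^2}\big)$\\ {[}Thms.~\ref{thm:add-upper}, \ref{thm:add-lower}{]}}\\
\cmidrule(lr){1-5}
$[0,h]^2$, regular & $(1-\alpha)\SB(D)$ &
$\widetilde O\big(\frac{\kappa\ell}{\alpha^2}\log^2\kappa\big)$ &
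$\Omega\big(\frac{\kappa}{\alpha^2}\big)$ &
\makecell{$\Theta\big(\frac{\kappa\ell}{\alpha^2}\big)$\\ {[}Thms.~\ref{thm:mult-upper}, \ref{thm:mult-lower}{]}}\\
\cmidrule(lr){1-5}
$[0,h]^2$, arbitrary & $(1-\alpha)\SB(D)$ & none &
$\Omega\big(\frac{\kappa}{\alpha^2}\big)$ &
\makecell{$\Theta\big(\frac{\kappa\ell}{\alpha^2}\log\kappa\big)$\\ {[}Thms.~\ref{thm:mult-upper}, \ref{thm:mult-lower}{]}}\\
\cmidrule(lr){1-5}
MHR, regular seller & $(1-\alpha)\SB(D)$ &
$\widetilde O\big(\frac{\chi\ell}{\alpha^2}\log^3\frac\chi\alpha\big)$ &
$\Omega\big(\frac{\chi}{\alpha^2\log\chi}\big)$ &
\makecell{$\Theta\big(\frac{\chi\ell}{\alpha^2}\big)$\\ {[}Thms.~\ref{thm:mhr-upper}, \ref{thm:mhr-lower}{]}}\\
\bottomrule
\end{tabular}}
\end{table}

\xhdr{Sampling error scales with revenue.}
As in \citet{SLW}, we protect the budget by demanding a positive empirical revenue margin. A margin is expensive when little revenue is available, and the best revenue $R(D)$ from two posted prices can be logarithmically smaller than $\SB(D)$. We show that this is also the case in which the sampling error is small. On $[0,h]^2$, the errors in GFT and revenue from $m$ samples are $O(\sqrt{hR(D)\log(1/\gamma)/m})$, uniformly over monotone mechanisms. This gives the optimal bounds for arbitrary distributions.

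\xhdr{Regularity bounds the shadow price of the budget.}
For regular distributions we prove a structural result (Lemma~\ref{lem:robust}). The learner fits a regular distribution to its data, and the mechanism that maximizes $\GFT+3\Rev$ on the fit never runs an expected deficit. Moreover, it remains WBB when every tail probability is perturbed by a small \emph{constant} relative error. If this mechanism earns more than the margin, then the margin costs only three times its size in GFT. If it earns less, then it is nearly optimal itself, and it can be used with no margin at all. The proof uses a potential function along the boundary of the trade region.

\medskip
We now describe the consequences in each regime.

\xhdr{Bounded support: additive approximation.}
The sample complexity is $\Theta(h^2\eps^{-2}\log\frac1\gamma)$. The upper bound allows atoms and irregular marginals, and places no restriction on $\eps$. The lower bound holds for regular distributions.

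\xhdr{Bounded support: multiplicative approximation.}
With $\kappa=h/\SB(D)$, the sample complexity is
\[
\Theta\Big(\frac{\kappa}{\alpha^2}\log\frac1\gamma\Big)\ \text{ under regularity},
\qquad
\Theta\Big(\frac{\kappa\log\kappa}{\alpha^2}\log\frac1\gamma\Big)\ \text{ in general}.
\]
In the hard irregular instance, each unit of revenue finances $\Theta(\log\kappa)$ units of GFT. A rare buyer type supplies a constant share of the revenue but only a $\Theta(1/\log\kappa)$ share of the GFT, and the learner has to estimate its probability to relative accuracy $O(\alpha)$.

\xhdr{Unbounded MHR distributions: multiplicative approximation.}
For monotone hazard rate (MHR) distributions we improve both the upper and the lower bound, to $\Theta(\chi\alpha^{-2}\log\frac1\gamma)$. The upper bound does not need the seller to be MHR, and it depends on the buyer's mean but not on the seller's.

\subsection{Related Work}

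\xhdr{Bilateral trade and approximation algorithms.}
\citet{MS} describe second-best mechanisms through a Lagrange multiplier on the budget. The mechanism in our structural result is their rule with the multiplier fixed at $3$. \citet{BCWZ} approximate the second best by simple mechanisms. Constant-factor approximations of the first best are due to \citet{DMSW} and \citet{Fei}, and \citet{LQRW} prove the sharp bound $\SB\ge\FB/2$. \citet{LQW} show that a pair of power laws with endpoint atoms is extremal for second-best welfare. Our irregular hard instance is such a pair with one further type added on each side. These papers assume a known prior.

\xhdr{Learning of bilateral trade.}
The closest work is \citet{SLW}, and we reuse several of its ideas. These are the empirical linear program with a revenue margin, mixing with a posted-spread mechanism, writing revenue through three monotone functions and replacing one marginal at a time, and proving lower bounds from a diluted pair of instances separated by the budget constraint. \citet{BFN} and \citet{CLM} learn simple or fixed-price mechanisms from samples. \citet{DDFS} learn profit-maximizing DSIC mechanisms. Online learning with a global budget is studied by \citet{BCCF} and \citet{LPCM}, against price-based benchmarks.

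\xhdr{Tools from auctions and statistics.}
Guarding against the few highest samples goes back to \citet{DRY}. Regularity as convexity of a reciprocal tail is developed by \citet{Ewerhart}, and \citet{GJZ} use this description to fit regular distributions to auction data. Our passage from BIC to DSIC mechanisms is the minimum-norm argument of \citet{GKRS} and \citet{GGKMS}. Integrals of square roots of tails are known to govern empirical processes indexed by monotone functions \citep{vdV}; we prove the finite-sample form that we need.

\section{Preliminaries}\label{sec:prelim}

Throughout, $B$ and $S$ are independent real random variables with finite means. A direct mechanism $M=(q,\pi_B,\pi_S)$ consists of a trade probability, a payment by the buyer, and a payment to the seller, all integrable. We write
\[
\GFT(M;D)=\E[q(B,S)(B-S)],\qquad \Rev(M;D)=\E[\pi_B(B,S)-\pi_S(B,S)].
\]
We call $M$ \emph{feasible} on $D$ if it is BIC and IIR for the types in the support and is WBB, that is, $\Rev(M;D)\ge0$. The supremum of the GFT of feasible mechanisms is $\SB(D)$. The letters $c,C$ denote positive universal constants that may change from line to line. We make no attempt to optimize them.

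\xhdr{Tails and posted spreads.}
Let $x(t)=\Pr[B\ge t]$ and $y(t)=\Pr[S\le t]$, so that $\FB(D)=\int xy\,dt$. For $s\le b$, the \emph{posted-spread} mechanism $P_{s,b}$ offers the price $s$ to the seller and $b$ to the buyer, and trades if both accept. Its revenue is $(b-s)x(b)y(s)$. Our bounds are expressed through
\[
R(D):=\sup_{s\le b}\,(b-s)x(b)y(s),
\qquad
I(D):=\int_{\mathbb R}\Big(\sqrt{x(t)}\,y(t)+x(t)\sqrt{y(t)}\Big)dt .
\]
A posted spread is feasible and its GFT is at least its revenue. Hence
\begin{equation}\label{eq:chain}
R(D)\le\SB(D)\le\FB(D)\le\tfrac12I(D).
\end{equation}
Our learner never trades at a loss, so its GFT guarantees are trivial if $\SB(D)=0$. In proving them we assume $\SB(D)>0$, which implies $R(D)>0$.

\xhdr{Regularity and monotone hazard rate.}
For marginals with densities $f_B,f_S$ that are positive on the interiors of their interval supports, let $\phi_B=b-x/f_B$ and $\phi_S=s+y/f_S$. The usual regularity condition is that both functions are nondecreasing. We call $D$ \emph{regular} if
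\[
1/x\text{ is convex on }\{x>0\}\qquad\text{and}\qquad 1/y\text{ is convex on }\{y>0\}.
\]
The usual condition implies this one (Appendix~\ref{app:regular}), and the regular instances in our lower bounds satisfy both. A marginal with density $f$ and cdf $F$ is MHR if $f/(1-F)$ is nondecreasing. For an MHR buyer, $\phi_B$ is nondecreasing and $\log x$ is concave. We use the following form of the envelope formula.

\begin{lemma}[\citealp{MS}]\label{lem:virtual}
Suppose that the marginals have positive continuous densities on compact intervals. Every BIC and IIR mechanism satisfies $\Rev(M;D)\le\E[q(B,S)(\phi_B(B)-\phi_S(S))]$. Equality holds if the lowest buyer type and the highest seller type have zero interim utility.
\end{lemma}

\xhdr{Monotone mechanisms.}
Let $\cM$ be the convex set of Borel maps $q:\mathbb R^2\to[0,1]$ that are nondecreasing in $b$, nonincreasing in $s$, and zero when $b<s$. Each $q\in\cM$ has three \emph{kernels},
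\[
(b-s)q(b,s),\qquad u_B(b,s):=\int_{-\infty}^bq(t,s)\,dt,\qquad u_S(b,s):=\int_s^\infty q(b,t)\,dt .
\]
We identify $q$ with the mechanism whose payments are $\pi_B=bq-u_B$ and $\pi_S=sq+u_S$. It is DSIC and ex-post individually rational \citep{Myerson}, hence BIC and IIR under every prior. Writing $U_B=\E u_B$ and $U_S=\E u_S$, we have
\begin{equation}\label{eq:accounting}
\Rev=\GFT-U_B-U_S,\qquad U_B=\int x(t)Q_B(t)\,dt,\qquad U_S=\int y(t)Q_S(t)\,dt,
\end{equation}
where $Q_B(t)=\E q(t,S)$ and $Q_S(t)=\E q(B,t)$. These quantities are linear in $q$. Each kernel is nondecreasing in $b$, nonincreasing in $s$, and between $0$ and $(b-s)^+$. The class $\cM$ approaches the second best without any regularity assumption.

\begin{lemma}\label{lem:monotone}
For every $D$ and $\zeta>0$, some $q\in\cM$ has $\GFT(q;D)\ge\SB(D)-\zeta$ and $\Rev(q;D)\ge-\zeta$.
\end{lemma}

\xhdr{Learning model.}
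A learner receives independent samples from each marginal. Fix $\gamma\in(0,1/3]$ and put $\ell:=\log(8/\gamma)$. The learner achieves \emph{additive error $\eps$} on a class of distributions if, for each $D$ in the class, with probability at least $1-\gamma$ it outputs a mechanism that is feasible on $D$ and has GFT at least $\SB(D)-\eps$. A \emph{$(1-\alpha)$-approximation} is defined in the same way, with target $(1-\alpha)\SB(D)$. Our lower bounds allow any feasible mechanism as output.

\section{A Learner for Arbitrary Distributions}\label{sec:learner}

The learner takes $2m$ samples from each marginal, of which $m$ are pilot samples and $m$ are training samples. It builds up to two candidate mechanisms, whose budgets are certified in different ways, and returns the better one. Set
\[
\nu:=10^{-5},\qquad k:=\lceil C_1\ell\rceil,\qquad \delta:=I(D)\sqrt{\ell/m}.
\]
Here $C_1$, and $C_2$ below, are large universal constants. The quantity $\delta$ appears only in the analysis.

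\xhdr{The window.}
Let $t_+$ be the $k$th largest pilot value and $t_-$ the $k$th smallest pilot cost, and let $W=[t_-,t_+]$. To \emph{clip} a profile is to replace $(b,s)$ by $(\min\{b,t_+\},\max\{s,t_-\})$. Let $D^\circ$ be the law of a clipped profile. Let $\Dh$ be the product of the empirical marginals of the clipped training samples, with tails $\hx,\hy$. The grid $t_-=t_0<\dots<t_n=t_+$ consists of the endpoints of $W$ and all training samples in $W$. Both $\hx$ and $\hy$ are constant on each \emph{cell} $(t_{j-1},t_j)$. The revenue margin is
\[
\rho:=C_2\,I(\Dh)\sqrt{\ell/m}.
\]

\xhdr{The margin candidate.}
Take an array $(q_{ij})\in[0,1]^{(n+1)\times(n+1)}$ that is nondecreasing in $i$, nonincreasing in $j$, and zero for $i<j$. It defines a \emph{grid mechanism} in $\cM$: round $b$ down to a grid point $t_i$, round $s$ up to a grid point $t_j$, and trade with probability $q_{ij}$. There is no trade if $b<t_-$ or $s>t_+$. The first candidate solves the linear program of \citet{SLW} with our margin:
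\begin{equation}\label{eq:lp}
\max\ \GFT(q;\Dh)\quad\text{over grid mechanisms $q$ with}\quad\Rev(q;\Dh)\ge\rho .
\end{equation}

\xhdr{The score candidate.}
A \emph{regular fit} consists of functions $X,Y,d_B,d_S$ with the following properties. The functions $X,Y:W\to[1,\infty)$ are continuous, convex, and linear on cells, with $X$ nondecreasing and $Y$ nonincreasing. The functions $d_B,d_S$ are constant on cells, with $d_B$ nonincreasing and $d_S$ nondecreasing. Finally,
\begin{equation}\label{eq:fit}
\begin{gathered}
|\hx X-1|\le\nu,\quad \hx\,|\hx X-1|\le d_B,\quad
|\hy Y-1|\le\nu,\quad \hy\,|\hy Y-1|\le d_S\quad\text{on every cell},\\
\int_W(d_B\,\hy+\hx\,d_S)\,dt\le\rho .
\end{gathered}
\end{equation}
It is enough to check the first line at the two ends of each cell, so finding a fit is a linear feasibility problem with $O(m)$ variables and constraints. A fit defines the scores
\[
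\psi_B(b):=\begin{cases}-\infty,&b<t_-,\\ b-\dfrac{3X(b)}{4X'(b)},&t_-\le b<t_+,\\ t_+,&b\ge t_+,\end{cases}
\qquad
\psi_S(s):=\begin{cases}t_-,&s\le t_-,\\ s+\dfrac{3Y(s)}{4|Y'(s)|},&t_-<s\le t_+,\\ +\infty,&s>t_+.\end{cases}
\]
Here $X'$ is the right derivative, $Y'$ is the left derivative, and $1/0=\infty$. Both scores are nondecreasing, with $\psi_B(b)\le b$ and $\psi_S(s)\ge s$. The second candidate is
\[
N(b,s):=\one\{\psi_B(b)\ge\psi_S(s)\}\in\cM .
\]

\begin{algorithm}[htbp]
\caption{Two-candidate learner}\label{alg:main}
\KwIn{$\gamma$, and $m$ pilot and $m$ training samples from each marginal}
\KwOut{A mechanism in $\cM$}
\If{$k>m$ or $t_-\ge t_+$}{\Return no trade\;}
Compute $\Dh$, the grid, and $\rho$, and start with no trade as the only candidate\;
If \eqref{eq:lp} is feasible, add an optimal solution to the candidates\;
If a regular fit exists, choose any one and add its mechanism $N$ to the candidates\;
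\Return a candidate with the largest GFT under $\Dh$\;
\end{algorithm}

Algorithm~\ref{alg:main} solves two linear programs of polynomial size. (Rounding $\rho$ up to a rational number, by a factor of at most two, affects only the constants below.)

\xhdr{Sample complexity analysis.}
We first describe the sampling event. On the cell $(t_{j-1},t_j)$, define
\[
d_B^*:=\sup_{t_{j-1}<t<t_+}|\hx(t)-x(t)|,\qquad d_S^*:=\sup_{t_-<t<t_j}|\hy(t)-y(t)| .
\]

\begin{lemma}\label{lem:event}
Let $k\le m$. There is an event $\mathcal E$ of probability at least $1-\gamma$ on which (i) holds and, if $t_-<t_+$, so do (ii) and (iii).
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\Pr[B>t_+]\le2k/m$ and $\Pr[S<t_-]\le2k/m$, for a fresh profile $(B,S)$.
\item On $W$, the tails $x,y$ are positive, $|\hx/x-1|\le\nu$, and $|\hy/y-1|\le\nu$.
\item $\int_W(d_B^*\,\hy+\hx\,d_S^*)\,dt\le\rho/6$.
\end{enumerate}
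\end{lemma}

On this event, all monotone mechanisms are estimated accurately at once.

\begin{lemma}\label{lem:transfer}
There is a universal constant $K$ such that the following holds on $\mathcal E$. If $t_-\ge t_+$, then $\FB(D)\le K\delta$. Otherwise $\rho\le K\delta$, and every $q\in\cM$ satisfies
\[
|\GFT(q;D)-\GFT(q;\Dh)|\le K\delta,\qquad |\Rev(q;D)-\Rev(q;\Dh)|\le K\delta,
\]
and $|\Rev(q;D^\circ)-\Rev(q;\Dh)|\le\rho$.
\end{lemma}

A regular fit describes a product distribution $\Dt$. Its buyer tail is $1/X$ on $W$ and zero above $t_+$, and its seller cdf is $1/Y$ on $W$ and zero below $t_-$. The remaining buyer mass is placed at $t_--1$ and the remaining seller mass at $t_++1$, where neither can trade.

\begin{lemma}\label{lem:fit}
Assume $\mathcal E$ and $t_-<t_+$. If $D$ is regular, a regular fit exists. Whether or not $D$ is regular, every regular fit satisfies
\begin{equation}\label{eq:close}
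|xX-1|\le3\nu\ \text{ on }(t_-,t_+],\qquad |yY-1|\le3\nu\ \text{ on }[t_-,t_+),
\end{equation}
and replacing $\Dh$ by $\Dt$ changes the GFT of any $q\in\cM$ by at most $4\rho$ and its revenue by at most $12\rho$.
\end{lemma}

The next lemma is the main structural step. It involves no sampling, and its tolerance does not shrink with the target accuracy or with the revenue of $N$.

\begin{lemma}\label{lem:robust}
Let $X,Y:W\to[1,\infty)$ be continuous, convex and piecewise linear, with $X$ nondecreasing and $Y$ nonincreasing. Define $\Dt$ and $N$ as above.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $N$ maximizes $\GFT(q;\Dt)+3\Rev(q;\Dt)$ over $q\in\cM$.
\item $\Rev(N;D)\ge0$ for every product distribution $D$ that satisfies \eqref{eq:close}.
\end{enumerate}
\end{lemma}

Thus both candidates are WBB on $\mathcal E$. To bound the loss in GFT, we start from the mechanism of Lemma~\ref{lem:monotone}, which misses the margin by $O(\delta)$. In general, we repair it by mixing in a posted spread with weight $O(\delta/R(D))$. If $D$ is regular, then this mechanism and $N$ both have $\GFT+3\Rev\ge\SB(D)-O(\delta)$. We either mix the two so that the margin is met exactly, or use $N$ itself. This gives our general guarantee.

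\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, for every product distribution $D$ with finite means and every $m\ge1$, the following holds with probability at least $1-\gamma$. The output $\widehat M$ of Algorithm~\ref{alg:main} is DSIC, ex-post individually rational, and ex-ante WBB under $D$. If $\SB(D)>0$, then
\begin{equation}\label{eq:general}
\SB(D)-\GFT(\widehat M;D)\le C\,\frac{\SB(D)}{R(D)}\,I(D)\sqrt{\frac{\ell}{m}} .
\end{equation}
If $D$ is regular, then
\begin{equation}\label{eq:regular}
\SB(D)-\GFT(\widehat M;D)\le C\,I(D)\sqrt{\frac{\ell}{m}} .
\end{equation}
\end{theorem}

\section{Additive Approximation with Bounded Support}\label{sec:add}

\subsection{Upper Bound}

On a bounded support, $I(D)$ is controlled by the posted-spread revenue.

\begin{lemma}\label{lem:I-bounded}
Every product distribution on $[0,h]^2$ satisfies $I(D)\le8\sqrt{hR(D)}$.
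\end{lemma}

Together with \eqref{eq:chain}, this gives $\SB(D)I(D)/R(D)\le I(D)^2/(2R(D))\le32h$. So the loss in \eqref{eq:general} is $O(h\sqrt{\ell/m})$, which proves the following theorem.

\begin{theorem}\label{thm:add-upper}
For every $\eps>0$, Algorithm~\ref{alg:main} achieves additive error $\eps$ on all product distributions on $[0,h]^2$ whenever
\[
m\ge C\,\frac{h^2}{\eps^2}\log\frac1\gamma .
\]
\end{theorem}

\subsection{Lower Bound}\label{ssec:add-lower}

We follow the two-point method of \citet{SLW}, but put the rare block on the seller's side. The resulting pair has bounded support and MHR marginals, so it serves all three regimes. Let
\[
y_0(t):=\begin{cases}t,&0\le t\le1,\\ e^{t-1},&1\le t\le2,\\ e/(3-t),&2\le t<3,\end{cases}
\]
and fix $r\in C^2[0,3]$ with $r(t)=t^2$ on $[0,1]$ and $r=0$ on $[2,3]$. For $p\in(0,1/3]$ and small $\eta>0$, both instances have a buyer who is uniform on $[0,1]$. The seller is supported on $[0,3-ep]$, with cdf $py_0$ under $D^-$ and $p(y_0+\eta r)$ under $D^+$.

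\begin{lemma}\label{lem:regular-pair}
There is $\eta_0>0$ such that, for all $p\in(0,1/3]$ and $\eta\in(0,\eta_0]$, the instances $D^\pm$ are regular and have MHR marginals, $p/8\le\SB(D^\pm)\le2p$, and $\KL(D^+\|D^-)\le Cp\eta^2$. Every mechanism $M$ that is feasible on $D^-$ satisfies
\[
\GFT(M;D^+)\le\SB(D^+)-cp\eta .
\]
\end{lemma}

A successful learner therefore has to tell the two instances apart. Taking $p=1/3$ and rescaling gives the bound of \citet[Theorem~3.7]{SLW} with the matching dependence on $\gamma$.

\begin{theorem}\label{thm:add-lower}
For $\eps\le ch$, achieving additive error $\eps$ on the regular product distributions on $[0,h]^2$ requires $\Omega\big(\frac{h^2}{\eps^2}\log\frac1\gamma\big)$ samples from each marginal.
\end{theorem}

\section{Multiplicative Approximation with Bounded Support}\label{sec:mult}

For $\kappa\ge1$, let $\mathcal D_\kappa$ be the class of product distributions on $[0,h]^2$ with $\SB(D)\ge h/\kappa$.

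\subsection{Upper Bound}

If $D$ is regular, then \eqref{eq:regular}, Lemma~\ref{lem:I-bounded} and $R(D)\le\SB(D)$ bound the relative loss by $O(\sqrt{\kappa\ell/m})$. For arbitrary $D$, \eqref{eq:general} and Lemma~\ref{lem:I-bounded} bound it by $O(\sqrt{h\ell/(R(D)m)})$. It remains to bound $R(D)$ from below. The next estimate is due to \citet[Lemma~3.3]{SLW}, up to the constant; we include a short proof.

\begin{lemma}\label{lem:spread}
Every $D\in\mathcal D_\kappa$ satisfies $h/R(D)\le8\kappa(1+\log\kappa)$.
\end{lemma}

Setting the two relative losses equal to $\alpha$ proves the following theorem.

\begin{theorem}\label{thm:mult-upper}
Let $\alpha\in(0,1)$. Algorithm~\ref{alg:main} achieves a $(1-\alpha)$-approximation
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item on the regular distributions in $\mathcal D_\kappa$, whenever $m\ge C\,\dfrac{\kappa}{\alpha^2}\log\dfrac1\gamma$;
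\item on all of $\mathcal D_\kappa$, whenever $m\ge C\,\dfrac{\kappa(1+\log\kappa)}{\alpha^2}\log\dfrac1\gamma$.
\end{enumerate}
\end{theorem}

\subsection{Lower Bound}

The pair of Section~\ref{ssec:add-lower}, with $p=\Theta(1/\kappa)$, matches part (a). To match part (b) we need an instance in which the multiplier on the budget is large. For a real number $\lambda\ge8$, set
\[
\theta:=\frac{\lambda}{1+\lambda},\quad a:=8^{-\lambda},\quad p:=\frac{a^2}{64},\quad
v:=1-\frac{3\theta p}{a-p},\quad b_0:=a^{1/\theta}=\frac a8,\quad s_1:=v(1-b_0).
\]
For $\eta\in[0,1]$, let $H^\eta$ be the product distribution on $[0,4]^2$ with tails
\[
x(t)=\begin{cases}1,&t\le b_0,\\ a\,t^{-\theta},&b_0\le t\le1,\\ (1+\eta)p,&1<t\le4,\end{cases}
\qquad
y(t)=\begin{cases}\frac a2(1-t/v)^{-\theta},&0\le t\le s_1,\\ \frac12,&s_1\le t<1,\\ 1,&t\ge1.\end{cases}
\]
The buyer has atoms at $1$ and $4$, and the seller has atoms at $0$ and $1$. Trades that involve the two power-law parts turn revenue into GFT at rate $\lambda$. The atom at $4$ contributes only $\Theta(p)$ to the GFT directly, but the revenue it brings is worth $\Theta(\lambda p)$.

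\begin{lemma}\label{lem:irregular-pair}
For $\lambda\ge8$ and $\eta\in[0,1]$,
\[
32\lambda p\le\SB(H^0)\le41\lambda p,\qquad
\SB(H^\eta)\ge\SB(H^0)+\lambda\eta p,\qquad
\KL(H^\eta\|H^0)\le2p\eta^2 .
\]
Every mechanism $M$ that is feasible on $H^0$ satisfies $\GFT(M;H^\eta)\le(1-\eta/84)\SB(H^\eta)$.
\end{lemma}

Here $\kappa=\Theta(1/(\lambda p))$ and $\lambda=\Theta(\log\kappa)$. With $\eta=\Theta(\alpha)$, distinguishing the two instances takes $\Omega(\ell/(p\alpha^2))$ samples, and $1/p=\Theta(\kappa\log\kappa)$.

\begin{theorem}\label{thm:mult-lower}
There are universal constants $\alpha_0,\kappa_0>0$ such that, for $\alpha\le\alpha_0$ and $\kappa\ge\kappa_0$, a $(1-\alpha)$-approximation requires, from each marginal,
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\Omega\big(\frac{\kappa}{\alpha^2}\log\frac1\gamma\big)$ samples on the regular distributions in $\mathcal D_\kappa$;
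\item $\Omega\big(\frac{\kappa\log\kappa}{\alpha^2}\log\frac1\gamma\big)$ samples on $\mathcal D_\kappa$.
\end{enumerate}
\end{theorem}

Part (a) for constant $\gamma$ is Theorem~4.4 of \citet{SLW}. Part (b), together with Theorem~\ref{thm:mult-upper}(a), separates regular from irregular distributions.

\section{Multiplicative Approximation with MHR Distributions}\label{sec:mhr}

Algorithm~\ref{alg:main} chooses its own window, so it applies unchanged to unbounded distributions.

\begin{assumption}[MHR buyer and regular seller]\label{ass:mhr}
Both types are nonnegative, the buyer's marginal is MHR, and $1/y$ is convex on $\{y>0\}$.
\end{assumption}

This is implied by Assumption~5.1 of \citet{SLW}, which also requires an MHR seller. The buyer's mean now takes the place of $h$.

\begin{lemma}\label{lem:I-mhr}
Under Assumption~\ref{ass:mhr}, $I(D)\le C\sqrt{\E[B]\,R(D)}$.
\end{lemma}

Such a distribution is regular, so \eqref{eq:regular} and $R(D)\le\SB(D)$ give the upper bound.

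\begin{theorem}\label{thm:mhr-upper}
Let $\alpha\in(0,1)$. On the distributions that satisfy Assumption~\ref{ass:mhr} and $\E[B]\le\chi\SB(D)$, Algorithm~\ref{alg:main} achieves a $(1-\alpha)$-approximation whenever
\[
m\ge C\,\frac{\chi}{\alpha^2}\log\frac1\gamma .
\]
\end{theorem}

The earlier lower bound places a block of probability $p$ at the end of an exponential buyer tail. This raises the seller's mean by a factor $\log(1/p)$, which is then lost in the bound. In Lemma~\ref{lem:regular-pair} both means stay bounded as $p\to0$. We obtain a matching lower bound, even for the smaller class considered by \citet{SLW}.

\begin{theorem}\label{thm:mhr-lower}
There are universal constants $\alpha_0,\chi_0>0$ such that the following holds for $\alpha\le\alpha_0$ and $\chi\ge\chi_0$. On the regular distributions with nonnegative MHR marginals and $\E[B]+\E[S]\le\chi\SB(D)$, a $(1-\alpha)$-approximation requires $\Omega\big(\frac{\chi}{\alpha^2}\log\frac1\gamma\big)$ samples from each marginal.
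\end{theorem}

\clearpage
\appendix

\section{Proofs for Section~\ref{sec:prelim}}

The reflection $(B,S)\mapsto(-S,-B)$ exchanges the two agents. Throughout the appendix, ``by symmetry'' refers to this map.

\subsection{Regularity as convexity}\label{app:regular}

Suppose that $\phi_B$ is nondecreasing, and fix $b$ in the interior of the support. The function $t\mapsto(t-\phi_B(b))x(t)$ increases below the support, and on the support it has derivative $f_B(t)(\phi_B(b)-\phi_B(t))$. It is therefore maximized at $t=b$. So, whenever $x(t)>0$,
\[
\frac1{x(t)}\ge\frac{t-\phi_B(b)}{(b-\phi_B(b))\,x(b)},
\]
with equality at $t=b$. Thus $1/x$ has a supporting line at $b$. At points where $x=1$, the constant $1$ is a supporting line. Hence $1/x$ is convex on $\{x>0\}$. The seller's case follows by symmetry.

\subsection{Proof of Lemma~\ref{lem:monotone}}

\begin{proof}
We discretize the argument of \citet{GKRS} and \citet{GGKMS}. Let $M$ be feasible, with interim allocations $Q_B,Q_S$. By BIC, $Q_B$ is nondecreasing and $Q_S$ is nonincreasing on the supports. For $\xi>0$ we construct $q\in\cM$ with $\GFT(q;D)\ge\GFT(M;D)-2\xi$ and $\Rev(q;D)\ge-4\xi$, which suffices.

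Partition $\mathbb R$ into the intervals $J_i=[i\xi,(i+1)\xi)$. Let $p_i=\Pr[B\in J_i]$ and $r_j=\Pr[S\in J_j]$, and keep only indices of positive mass. Consider the arrays $(a_{ij})$ with entries in $[0,1]$ such that
\[
\sum_jr_ja_{ij}=\E[Q_B(B)\mid B\in J_i],\qquad \sum_ip_ia_{ij}=\E[Q_S(S)\mid S\in J_j].
\]
This set contains the conditional averages of the allocation of $M$, and it is compact in the product topology. Choose an array in it that minimizes the continuous function $\sum p_ir_ja_{ij}^2$.

Suppose that $a_{ij}>a_{i'j}$ for some $i<i'$. The row averages are nondecreasing, so $a_{ij'}<a_{i'j'}$ for some $j'$. For small $\tau>0$, change $a_{ij},a_{i'j},a_{ij'},a_{i'j'}$ by
\[
-\frac{\tau}{p_ir_j},\qquad \frac{\tau}{p_{i'}r_j},\qquad \frac{\tau}{p_ir_{j'}},\qquad -\frac{\tau}{p_{i'}r_{j'}},
\]
respectively. The array stays in the set, and the derivative of the objective at $\tau=0$ is $2(a_{i'j}-a_{ij}+a_{ij'}-a_{i'j'})<0$. This is a contradiction. So the array is nondecreasing in $i$ and, by symmetry, nonincreasing in $j$.

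Set $\bar q(b,s)=a_{ij}$, where $i$ is the largest kept buyer index with $i\xi\le b$, and $j$ is the smallest kept seller index with $(j+1)\xi>s$. Set $\bar q=0$ if either index does not exist. Then $\bar q$ is monotone in both arguments. If $B-S$ is replaced by the difference of the left endpoints of the two intervals, then $\bar q$ and $M$ have the same GFT. Their true GFTs therefore differ by at most $2\xi$.

Let $\Pi$ be the buyer's interim payment in $M$, and put $u(t)=\max\{0,\sup_b(tQ_B(b)-\Pi(b))\}$, with $b$ ranging over the support. This function is convex, nondecreasing and nonnegative. By BIC and IIR, at each $b$ in the support it equals the interim utility and has $Q_B(b)$ as a subgradient. Hence $u(b)\ge\int_{-\infty}^bQ^*(t)\,dt$, where $Q^*(t)=\sup_{b'\le t}Q_B(b')$ and $\sup\varnothing=0$. By construction, $\E\bar q(t,S)\le Q^*(t+\xi)$. Therefore
\[
\int_{-\infty}^b\E\bar q(t,S)\,dt\le u(b)+\xi .
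\]
The same bound holds for the seller. Finally, let $q=\bar q\cdot\one\{b\ge s\}\in\cM$. Its GFT is at least that of $\bar q$. Since $q\le\bar q$, each agent's expected utility under $q$ exceeds that under $M$ by at most $\xi$. In any mechanism, revenue is GFT minus the two expected utilities. So $\Rev(q;D)\ge\Rev(M;D)-4\xi\ge-4\xi$.
\end{proof}

\section{Proofs for Section~\ref{sec:learner}}

\subsection{Proof of Lemma~\ref{lem:event}}

\begin{proof}
We treat the buyer, and exclude four events of probability at most $e^{-\ell}=\gamma/8$ each. The seller is symmetric.

Generate each buyer sample as $\sup\{t:x(t)\ge\Upsilon\}$, with $\Upsilon$ uniform on $(0,1)$. Since $x$ is left-continuous, the sample is at least $t$ exactly when $\Upsilon\le x(t)$. If $\Upsilon_{(k)}$ is the $k$th smallest pilot uniform, then $\Pr[B>t_+]\le\Upsilon_{(k)}\le x(t_+)$. Chernoff bounds give
\[
\Pr\Big[\Upsilon_{(k)}<\frac k{2m}\Big]\le e^{-k/6},\qquad
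\Pr\Big[\Upsilon_{(k)}>\frac{2k}m\Big]\le e^{-k/4}.
\]
Both are at most $e^{-\ell}$ when $C_1\ge6$. Condition on a pilot sample outside these events. Then (i) holds, and $x\ge z_0:=k/(2m)\ge\ell/m$ on $W$.

Let $\Gamma$ be the empirical cdf of the training uniforms, so that $\hx(t)=\Gamma(x(t))$ on $W$. Put $Z(z):=\sup_{0\le u\le\min\{z,1\}}|\Gamma(u)-u|$, and let $\|\cdot\|_\ell$ be the $L^\ell$ norm. We claim that
\begin{equation}\label{eq:moment}
\|Z(z)\|_\ell\le C\sqrt{z\ell/m}\qquad\text{for all }z\ge\ell/m .
\end{equation}
Since $\ell\le m$, we may assume $z\le1$. Let $J$ be the number of training uniforms in $[0,z]$. Given $J$, these points divided by $z$ are independent uniforms. If $\Gamma_J$ is their empirical cdf, then
\[
Z(z)\le\frac Jm\sup_{0\le u\le1}|\Gamma_J(u)-u|+\frac{|J-mz|}{m}.
\]
Bernstein's inequality gives $\|J-mz\|_\ell\le C(\sqrt{mz\ell}+\ell)\le C\sqrt{mz\ell}$, and so $\|\sqrt J\|_\ell\le C\sqrt{mz}$. By the Dvoretzky--Kiefer--Wolfowitz inequality \citep{Massart}, the supremum exceeds $\tau$ with conditional probability at most $2e^{-2J\tau^2}$. Its conditional $L^\ell$ norm is thus at most $C\sqrt{\ell/J}$. These bounds prove \eqref{eq:moment}.

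Minkowski's inequality and \eqref{eq:moment} now give
\begin{align*}
\Big\|\sup_{z_0\le u\le1}\Big|\frac{\Gamma(u)}u-1\Big|\Big\|_\ell
&\le\sum_{i\ge0}\frac{\|Z(2^{i+1}z_0)\|_\ell}{2^iz_0}\le C\sqrt{\frac\ell k},\\
\Big\|\int_WZ(2x(t))\,y(t)\,dt\Big\|_\ell&\le C\sqrt{\frac\ell m}\int_W\sqrt x\,y\,dt .
\end{align*}
By Markov's inequality, a nonnegative variable exceeds $e$ times its $L^\ell$ norm with probability at most $e^{-\ell}$. Exclude this event for both variables above. The first bound gives (ii) when $C_1$ is large.

Let $t$ lie in the cell $(t_{j-1},t_j)$, and let $t'\in(t_{j-1},t_+)$. Then $\hx(t')\le\hx(t)$, so (ii) implies $x(t')\le2x(t)$. Hence $d_B^*(t)\le Z(2x(t))$. The second bound, its counterpart for the seller, and (ii) give
\[
\int_W(d_B^*\,\hy+\hx\,d_S^*)\,dt\le C\sqrt{\frac\ell m}\int_W\Big(\sqrt{\hx}\,\hy+\hx\sqrt{\hy}\Big)dt=C\sqrt{\frac\ell m}\,I(\Dh).
\]
This is (iii) when $C_2$ is large.
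\end{proof}

\subsection{Proof of Lemma~\ref{lem:transfer}}

We start with a deterministic comparison.

\begin{lemma}\label{lem:compare}
Let $D_1,D_2$ be product distributions under which $B\le t_+$ and $S\ge t_-$, with tails $x_i,y_i$. Suppose that $|x_1-x_2|\le d_B$ and $|y_1-y_2|\le d_S$ almost everywhere on $W$, where $d_B$ is nonincreasing and $d_S$ is nondecreasing. Put $\Delta=\int_W(d_B\,y_1+x_2\,d_S)\,dt$. Then replacing $D_1$ by $D_2$ changes the GFT of any $q\in\cM$ by at most $\Delta$ and its revenue by at most $3\Delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:accounting}, it suffices to show that the expectation of each kernel $f$ changes by at most $\Delta$. We replace the buyer's marginal first. The function $u(b)=\E_{D_1}f(b,S)$ is nondecreasing, and
\[
0\le u(b)\le w(b):=\E_{D_1}(b-S)^+=\int_{-\infty}^by_1(t)\,dt .
\]
For $0<z<w(t_+)$, let $t_z\in(t_-,t_+)$ be the unique point with $w(t_z)=z$. The set $\{b\le t_+:u(b)>z\}$ is either empty or an interval in $(t_z,t_+]$ that contains $t_+$. In the second case, its probability under $D_i$ is a one-sided limit of $x_i$ along points of $(t_z,t_+)$, and these points can be chosen outside any null set. So the two probabilities differ by at most $d_B(t_z)$. Integrating over $z$ gives
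\[
|\E_{D_1}u(B)-\E_{D_2}u(B)|\le\int_0^{w(t_+)}d_B(t_z)\,dz=\int_Wd_B\,y_1\,dt .
\]
By symmetry, replacing the seller's marginal next costs at most $\int_Wx_2\,d_S\,dt$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Clipping a profile changes a kernel by at most $(B-S)^+(\one\{B>t_+\}+\one\{S<t_-\})$. By (i),
\[
\E[(B-S)^+\one\{B>t_+\}]\le\int y(t)\min\Big\{x(t),\frac{2k}m\Big\}\,dt\le\sqrt{\frac{2k}m}\int\sqrt x\,y\,dt,
\]
and the seller's term is symmetric. So the expectations of a kernel under $D$ and $D^\circ$ differ by at most $\sqrt{2k/m}\,I(D)\le C\delta$. If $t_-\ge t_+$, then $\FB(D^\circ)=0$, and taking $q=\one\{b\ge s\}$ gives $\FB(D)\le C\delta$.

Now let $t_-<t_+$. By (ii), $I(\Dh)\le2I(D)$, so $\rho\le2C_2\delta$. The tails of $D^\circ$ equal $x,y$ on $W$. Apply Lemma~\ref{lem:compare} with $D_1=\Dh$, $D_2=D^\circ$, and the bounds $d_B^*,d_S^*$. Since $x\le2\hx$ on $W$, (iii) gives $\Delta\le\rho/3$. This proves the last claim. The triangle inequality gives the other two.
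\end{proof}

\subsection{Proof of Lemma~\ref{lem:fit}}

\begin{proof}
Let $D$ be regular. By (ii), $1/x$ is finite and convex on $(-\infty,t_+]$. It is left-continuous at $t_+$, so it is continuous on $W$. Let $X$ be its linear interpolation on the grid, which is convex, nondecreasing and at least $1$. Fix a cell, let $\hx_j$ be the value of $\hx$ on it, and let $t$ be one of its endpoints. Taking limits from inside the cell gives
\[
|\hx_jX(t)-1|\le\nu,\qquad
\hx_j\,|\hx_jX(t)-1|=\frac{\hx_j}{x(t)}\,|\hx_j-x(t)|\le2d_B^* .
\]
Both bounds extend to the whole cell because $X$ is linear there. Define $Y$ symmetrically. By (iii), $(X,Y,2d_B^*,2d_S^*)$ is a regular fit.

Now take any $D$ and any regular fit. On the cells, $xX=(x/\hx)(\hx X)$ lies between $\frac{1-\nu}{1+\nu}$ and $\frac{1+\nu}{1-\nu}$. Left-continuity of $x$ extends this to $(t_-,t_+]$. Together with the symmetric bound, this proves \eqref{eq:close}. On the cells we also have $1/X\le2\hx$, and so $|1/X-\hx|=|\hx X-1|/X\le2d_B$. Likewise $|1/Y-\hy|\le2d_S$. Lemma~\ref{lem:compare} applies to $D_1=\Dh$ and $D_2=\Dt$, with $\Delta\le\int_W(2d_B\,\hy+4\hx\,d_S)\,dt\le4\rho$.
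\end{proof}

\subsection{Proof of Lemma~\ref{lem:robust}}

\begin{proof}[Proof of part (a)]
Work under $\Dt$. Every $q\in\cM$ vanishes almost surely when $B=t_--1$ or $S=t_++1$, so we omit these profiles from the expectations. Also, $Q_B=0$ below $t_-$. On $W$, the buyer has density $X'/X^2$ and an atom at $t_+$, where $\psi_B(t_+)=t_+$. By \eqref{eq:accounting},
\[
\tfrac34U_B=\tfrac34\int_W\frac{Q_B}{X}\,dt\ \ge\ \tfrac34\int_{\{X'>0\}}\frac{Q_B}{X}\,dt=\E[q(B,S)(B-\psi_B(B))].
\]
Equality holds for $N$, because $\psi_B=-\infty$ where $X'=0$. By symmetry, $\frac34U_S\ge\E[q(B,S)(\psi_S(S)-S)]$, again with equality for $N$. Hence
\[
\GFT+3\Rev=4\big(\GFT-\tfrac34U_B-\tfrac34U_S\big)\le4\,\E\big[(\psi_B(B)-\psi_S(S))^+\big],
\]
and $N$ attains the right-hand side.
\end{proof}

\begin{proof}[Proof of part (b)]
We bound the revenue of $N$ under $\Dt$ from below by the total variation of two functions along the boundary of the trade region. We then show that passing from $\Dt$ to $D$ costs only a small multiple of the same quantity.

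\xhdr{The boundary of the trade region.}
For $t\in W$, let
\[
b(t):=\min\{b:\psi_B(b)\ge t\},\qquad s(t):=\max\{s:\psi_S(s)\le t\}.
\]
These exist because $\psi_B$ is right-continuous and $\psi_S$ is left-continuous. Put
\[
A_B:=b(t)-t,\qquad A_S:=t-s(t),\qquad F:=\frac1{X(b(t))},\qquad G:=\frac1{Y(s(t))}.
\]
Then $A_B>0$ on $[t_-,t_+)$ and $A_B(t_+)=0$, while $A_S>0$ on $(t_-,t_+]$ and $A_S(t_-)=0$. In particular, $b(t)\in(t_-,t_+]$ and $s(t)\in[t_-,t_+)$.

On a linear piece of $X$ with positive slope, $\psi_B$ has slope $1/4$. It jumps upward at the breakpoints and at $t_+$. So $b(\cdot)$ is continuous and piecewise linear, with $b'=4\beta$ for some $\beta(t)\in\{0,1\}$. Where $\beta=1$ we have $\psi_B(b(t))=t$, that is, $X'/X=3/(4A_B)$ at $b(t)$. Symmetrically, $s'=4\sigma$ with $\sigma(t)\in\{0,1\}$. All these functions are Lipschitz on $W$, and almost everywhere
\[
A_B'=4\beta-1,\qquad A_S'=1-4\sigma,\qquad F'=-\frac{3\beta F}{A_B},\qquad G'=\frac{3\sigma G}{A_S}.
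\]
Define $V_B:=A_BFG$, $V_S:=A_SFG$, and $z:=A_B/A_S=V_B/V_S$. Then $V_B'=FG\,v_B$ and $V_S'=FG\,v_S$, where
\begin{equation}\label{eq:v}
v_B:=\beta-1+3\sigma z,\qquad v_S:=1-\sigma-3\beta/z .
\end{equation}
Write $w:=|v_B|+|v_S|$. Then $\int_WFGw\,dt$ is the sum of the total variations of $V_B$ and $V_S$.

\xhdr{A revenue identity.}
Let $D$ satisfy \eqref{eq:close}, and let $T_B=\psi_B(B)\le t_+$ and $T_S=\psi_S(S)\ge t_-$. For $t\in W$, put
\[
F_D(t):=\Pr[T_B\ge t]=x(b(t)),\qquad G_D(t):=\Pr[T_S\le t]=y(s(t)).
\]
By \eqref{eq:close}, $|F_D/F-1|\le3\nu$ and $|G_D/G-1|\le3\nu$. The mechanism $N$ trades when $T_S\le T_B$, and then both scores lie in $W$. In that case the buyer pays $b(T_S)$ and the seller receives $s(T_B)$.

Call a Lipschitz function $p$ on $W$ a \emph{reference price} if $s(t)\le p(t)\le b(t)$ for all $t$ and $p(t_\pm)=t_\pm$. On the trade event,
\[
b(T_S)-s(T_B)=(b-p)(T_S)+(p-s)(T_B)-\int_{T_S}^{T_B}p'(t)\,dt .
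\]
Since $T_B$ and $T_S$ are independent,
\begin{equation}\label{eq:identity}
\Rev(N;D)=\E\big[((b-p)F_D)(T_S);\,T_S\in W\big]+\E\big[((p-s)G_D)(T_B);\,T_B\in W\big]-\int_Wp'F_DG_D\,dt .
\end{equation}
Let $f:=(b-p)F$ and $g:=(p-s)G$. These are nonnegative and Lipschitz, with $f(t_+)=g(t_-)=0$. By Fubini's theorem,
\[
\E[f(T_S);\,T_S\in W]=-\int_Wf'G_D\,dt,\qquad \E[g(T_B);\,T_B\in W]=\int_Wg'F_D\,dt .
\]
For $D=\Dt$ we have $F_D=F$ and $G_D=G$. So, for every reference price,
\begin{equation}\label{eq:fit-revenue}
\Rev(N;\Dt)=\int_W(-f'G+g'F-p'FG)\,dt .
\end{equation}
For general $D$, the first two terms of \eqref{eq:identity} sum to at least $(1-3\nu)\int_W(-f'G_D+g'F_D)\,dt$. Each of the ratios $(1-3\nu)G_D/G$, $(1-3\nu)F_D/F$ and $F_DG_D/(FG)$ is within $9\nu$ of $1$. Therefore
\begin{equation}\label{eq:perturb}
\Rev(N;D)\ge\Rev(N;\Dt)-9\nu\int_W\big(|f'|G+|g'|F+|p'|FG\big)\,dt .
\end{equation}

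\xhdr{Revenue under the fit.}
Take $p(t)=t$ in \eqref{eq:fit-revenue}. Then $f'=(\beta-1)F$ and $g'=(1-\sigma)G$, so
\[
\Rev(N;\Dt)=\int_WFG\,(1-\beta-\sigma)\,dt .
\]
The integrand can be negative. We correct it with the Lipschitz potential
\[
\Phi:=\med\Big\{-\frac{V_B+V_S}6,\ \frac{V_B-V_S}3,\ \frac{V_B+V_S}6\Big\}.
\]
It equals the first expression for $z\le1/3$, the second for $1/3\le z\le3$, and the third for $z\ge3$. Since $V_S(t_-)=V_B(t_+)=0$, we have $\Phi(t_+)\le0\le\Phi(t_-)$. Hence
\[
\Rev(N;\Dt)\ge\int_WFG\,\Xi\,dt,\qquad\text{where}\quad \Xi:=1-\beta-\sigma+\frac{\Phi'}{FG}.
\]
Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. So \eqref{eq:v} gives the following values almost everywhere.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|ccc}
(\beta,\sigma)&(v_B,v_S)&\Xi\text{ for }z\le\frac13&\Xi\text{ for }\frac13\le z\le3&\Xi\text{ for }z\ge3\\ \hline
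(0,0)&(-1,\,1)&1&1/3&1\\
(1,0)&(0,\,1-3/z)&w/6&w/3&w/6\\
(0,1)&(3z-1,\,0)&w/6&w/3&w/6\\
(1,1)&(3z,\,-3/z)&\frac12(\frac1z-z)-1&z+\frac1z-1&\frac12(z-\frac1z)-1
\end{array}
\]
Every entry is at least $w/30$. This is clear in the first three rows. In the last row, $w/30=\frac1{10}(z+\frac1z)$. The middle entry is at least $\frac12(z+\frac1z)$. For $z\ge3$, the difference $\Xi-w/30=\frac25z-\frac3{5z}-1$ is increasing and vanishes at $z=3$. The case $z\le1/3$ follows by replacing $z$ with $1/z$. We conclude that
\begin{equation}\label{eq:variation}
\Rev(N;\Dt)\ge\frac1{30}\int_WFGw\,dt .
\end{equation}

\xhdr{The cost of the perturbation.}
In \eqref{eq:perturb} we use a different reference price,
\[
p(t):=\med\{s(t),\ t+A_S-A_B,\ b(t)\}.
\]
It equals $s(t)$ for $z\ge2$ and $b(t)$ for $z\le1/2$, and it satisfies $p(t_\pm)=t_\pm$. We claim that, almost everywhere,
\begin{equation}\label{eq:error}
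\frac{|f'|}F+\frac{|g'|}G+|p'|\le64\,w .
\end{equation}

If $1/2\le z\le2$, the second column of the table shows that $w\ge1/2$. Here $f=(2A_B-A_S)F$, so
\[
\frac{|f'|}F=\big|2A_B'-A_S'-3\beta(2-1/z)\big|\le6+3+\tfrac92 .
\]
The same bound holds for $|g'|/G$, and $|p'|=|3-4\beta-4\sigma|\le5$. The sum is at most $32\le64w$.

If $z>2$, then $g'=0$, $p'=4\sigma$, and $fG=V_B+V_S$. Differentiating the last identity gives $f'/F=v_B+v_S-3\sigma(1+z)$. So the left side of \eqref{eq:error} is at most $w+\sigma(3z+7)$. When $\sigma=1$ we have $w\ge v_B\ge3z-1$, and $3z+7\le3(3z-1)$. The sum is thus at most $4w$. The case $z<1/2$ is symmetric. This proves \eqref{eq:error}.

Combining \eqref{eq:perturb}, \eqref{eq:variation} and \eqref{eq:error}, and recalling that $\nu=10^{-5}$, we obtain
\[
\Rev(N;D)\ge\Big(\frac1{30}-576\,\nu\Big)\int_WFGw\,dt\ge0. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

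\begin{proof}
Every output lies in $\cM$, so it is DSIC and ex-post individually rational, and its GFT is nonnegative. Write $\SB=\SB(D)$ and $R=R(D)$. If $k>m$, then \eqref{eq:chain} gives $\SB\le I(D)\le C\delta$. Otherwise, work on $\mathcal E$. If $t_-\ge t_+$, then Lemma~\ref{lem:transfer} gives $\SB\le K\delta$. In both cases no trade satisfies all the claims, because $\SB/R\ge1$. From now on, assume $t_-<t_+$.

\xhdr{Budget balance.}
The allocation of a grid mechanism $q$ depends only on the clipped profile, and so do its payments. Hence $\Rev(q;D)=\Rev(q;D^\circ)\ge\Rev(q;\Dh)-\rho$ by Lemma~\ref{lem:transfer}, and the margin candidate is WBB. The score candidate is WBB by Lemmas~\ref{lem:fit} and~\ref{lem:robust}(b).

\xhdr{Comparators.}
For the GFT bounds we may assume $\SB>0$ and $\delta<\infty$. We first show that
\begin{equation}\label{eq:dominate}
\GFT(\widehat M;\Dh)\ge\GFT(q;\Dh)\quad\text{for every }q\in\cM\text{ with }\Rev(q;\Dh)\ge\rho .
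\end{equation}
Consider the grid mechanism with entries $q(t_i,t_j)$. It is pointwise at most $q$, so it leaves the agents no more utility. It agrees with $q$ on the support of $\Dh$, because each profile there is a grid point or has $b<s$. It therefore has the same empirical GFT as $q$ and at least the same empirical revenue. So it is feasible for \eqref{eq:lp}, which proves \eqref{eq:dominate}.

By Lemmas~\ref{lem:monotone} and~\ref{lem:transfer}, there is $q^*\in\cM$ with
\[
\GFT(q^*;\Dh)\ge\SB-2K\delta,\qquad \Rev(q^*;\Dh)\ge-2K\delta .
\]

\xhdr{Arbitrary distributions.}
Let $\omega:=12K\delta/R$. If $\omega>1$, then \eqref{eq:general} is trivial. Otherwise, take a posted spread $P$ with $\Rev(P;D)\ge R/2$. Then $\Rev(P;\Dh)\ge R/2-K\delta\ge R/4$. The mixture $(1-\omega)q^*+\omega P$ has empirical revenue at least $-2K\delta+3K\delta\ge\rho$, and empirical GFT at least $(1-\omega)\SB-2K\delta$. By \eqref{eq:dominate} and Lemma~\ref{lem:transfer},
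\[
\SB-\GFT(\widehat M;D)\le\omega\SB+3K\delta\le15K\delta\,\SB/R .
\]

\xhdr{Regular distributions.}
By Lemma~\ref{lem:fit}, the score candidate $N$ exists. Let $L(q):=\GFT(q;\Dh)+3\Rev(q;\Dh)$, so that $L(q^*)\ge\SB-8K\delta$. Replacing $\Dh$ by $\Dt$ changes $L$ by at most $40\rho$. Lemma~\ref{lem:robust}(a) therefore gives
\[
L(N)\ge L(q^*)-80\rho\ge\SB-88K\delta .
\]
We claim that $\GFT(\widehat M;\Dh)\ge\SB-91K\delta$. If $\Rev(N;\Dh)\le\rho$, then the candidate $N$ has empirical GFT at least $L(N)-3\rho$, which is enough. If $\Rev(q^*;\Dh)\ge\rho$, apply \eqref{eq:dominate} to $q^*$. In the remaining case, some mixture $q$ of $q^*$ and $N$ has $\Rev(q;\Dh)=\rho$. Its empirical GFT is $L(q)-3\rho\ge\SB-91K\delta$, and \eqref{eq:dominate} applies to it. This proves the claim. By Lemma~\ref{lem:transfer}, $\GFT(\widehat M;D)\ge\SB-92K\delta$.
\end{proof}

\section{Proofs for Section~\ref{sec:add}}

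\subsection{Proof of Lemma~\ref{lem:I-bounded}}

\begin{proof}
Write $R=R(D)$. We have $\Pr[y(S)\le u]\le u$ for all $u\in[0,1]$, so $\E[y(S)^{-1/2}]\le2$. For $t>S$, the definition of $R$ gives $x(t)\le R/((t-S)y(S))$. Hence
\[
\int\sqrt x\,y\,dt=\E\int_S^h\sqrt{x(t)}\,dt
\le\E\Big[\sqrt{\frac R{y(S)}}\int_S^h\frac{dt}{\sqrt{t-S}}\Big]\le4\sqrt{hR}.
\]
The other half of $I(D)$ is symmetric.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:regular-pair}}

\begin{proof}
The function $y_\eta:=y_0+\eta r$ is $C^1$ on $[0,3)$, with $y_\eta(0)=0$ and $y_\eta'(0)=1$. We check that $y_\eta$ and $1/y_\eta$ are convex. On $(0,1]$, the function $t(1+\eta t)$ is convex and its reciprocal is log-convex. On $[1,2]$, both second derivatives are bounded away from zero at $\eta=0$, so they stay positive for $\eta\le\eta_0$, where $\eta_0\le1$ does not depend on $p$. On $[2,3)$, $y_\eta$ is convex and $1/y_\eta$ is linear.

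Since $3-ep>2$, we have $py_\eta(3-ep)=1$. So $py_\eta$ is a cdf with a positive, continuous and nondecreasing density, and it is MHR. With $Y=1/y_\eta$, the virtual cost $t-Y/Y'$ is continuous and has piecewise derivative $YY''/(Y')^2\ge0$. The uniform buyer is MHR. Thus both instances are regular in the usual sense. Bounding the KL divergence by the chi-square divergence gives
\[
\KL(D^+\|D^-)\le\int_0^2\frac{(p\eta r')^2}{p\,y_0'}\,dt\le Cp\eta^2 .
\]

Let $T=\{(b,s)\in[0,1]^2:b-s\ge1/4\}$ and $q_T=\one\{b-s\ge1/4\}$. On $[0,1]$, the seller's density is $p(1+2\eta s)$ under $D^+$ and $p$ under $D^-$. Direct integration gives
\[
\int_T(b-s)=\frac9{64},\qquad \int_T(2b-1-2s)=0,\qquad \int_T\big(2s(2b-1)-3s^2\big)=\frac9{1024}.
\]
By the equality case of Lemma~\ref{lem:virtual},
\[
\Rev(q_T;D^+)=p\int_T\big[(2b-1-s)(1+2\eta s)-(s+\eta s^2)\big]=\frac{9p\eta}{1024},
\]
and $\Rev(q_T;D^-)=0$. So $q_T$ is feasible on both instances, and $9p/64\le\SB(D^\pm)\le\FB(D^\pm)\le\Pr[S\le1]\le2p$.

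Under $D^+$, the efficient rule $\one\{b\ge s\}$ has revenue $-\FB(D^+)\ge-2p$. Its GFT exceeds that of $q_T$ by at least $p(\frac16-\frac9{64})$. Mixing it into $q_T$ with weight $\eta/500$ keeps the revenue nonnegative. Hence
\begin{equation}\label{eq:plus}
\SB(D^+)\ge\GFT(q_T;D^+)+cp\eta .
\end{equation}

Now let $M$ be feasible on $D^-$. By Lemma~\ref{lem:virtual}, its expected virtual surplus under $D^-$ is nonnegative. Add half of this quantity to $\GFT(M;D^+)$. Profiles with $s>1$ contribute nonpositively to both terms, so
\[
\GFT(M;D^+)\le p\int_{[0,1]^2}\Big[2(b-s)(1+\eta s)-\frac12\Big]^+\,db\,ds .
\]
On $T$ the bracket is nonnegative, and this part of the right side equals $\GFT(q_T;D^+)$. Outside $T$ the bracket is at most $\eta/2$, and it is positive only if $b-s>(1-\eta)/4$. This part is at most $p\eta^2/8$. Comparing with \eqref{eq:plus} and decreasing $\eta_0$ completes the proof.
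\end{proof}

\subsection{Proof of Theorem~\ref{thm:add-lower}}

All our lower bounds use the following standard testing bound.

\begin{lemma}\label{lem:testing}
Suppose that no mechanism is feasible and meets the GFT target on both $D^+$ and $D^-$. If a learner with $m$ samples from each marginal succeeds with probability at least $1-\gamma$ on each, then $m\KL(D^+\|D^-)\ge c\log(1/\gamma)$.
\end{lemma}

\begin{proof}
The event that the output is successful for $D^+$ has probability at least $1-\gamma$ under $D^+$ and at most $\gamma$ under $D^-$. By additivity of the KL divergence and data processing, $m\KL(D^+\|D^-)\ge(1-2\gamma)\log\frac{1-\gamma}\gamma$. For $\gamma\le1/3$, this is at least $c\log(1/\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add-lower}]
Take $p=1/3$ in Lemma~\ref{lem:regular-pair}, and multiply all types by $h/3$. The separation is at least $c\eta h$. It exceeds $\eps$ for $\eta=C\eps/h$, and this value is at most $\eta_0$ when $\eps/h$ is small. Lemma~\ref{lem:testing} gives $m\ge c\eta^{-2}\log(1/\gamma)$.
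\end{proof}

\section{Proofs for Section~\ref{sec:mult}}

\subsection{Proof of Lemma~\ref{lem:spread}}

\begin{proof}
Write $R=R(D)$. As in \citet{BCWZ}, for $q\in\cM$ we split
\[
\GFT(q;D)+\Rev(q;D)=\E[\pi_B-Sq]+\E[Bq-\pi_S].
\]
For fixed $s$, the buyer faces a lottery over posted prices, given by the level sets of $q(\cdot,s)$. So
\[
\E[\pi_B-Sq\mid S=s]\le\sup_{b\ge s}\,(b-s)x(b)\le\min\{h,R/y(s)\}.
\]
Since $\Pr[y(S)\le u]\le u$, the first term is at most $\int_0^1\min\{h,R/u\}\,du=R(1+\log(h/R))$. The second term is symmetric. Lemma~\ref{lem:monotone} now gives $\SB(D)\le2R(1+\log(h/R))$.

Put $z=h/R\ge1$. Then $z\le2\kappa(1+\log z)\le4\kappa\sqrt z$, so $z\le16\kappa^2$. Substituting this into the logarithm gives $z\le2\kappa(1+2\log(4\kappa))\le8\kappa(1+\log\kappa)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:irregular-pair}}

\begin{proof}
We have $1-v\le4p/a=a/16$, and so $1-s_1\le(1-v)+b_0\le3a/16$. Also $ab_0^{-\theta}=1$, so the pieces of $x$ agree at $b_0$ and the pieces of $y$ agree at $s_1$.

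\xhdr{The Lagrangian under $H^0$.}
For $q\in\cM$, \eqref{eq:accounting} and monotonicity give
\begin{equation}\label{eq:rents}
U_B\ge\int_{b_0}^1xQ_B\,dt+3p\,Q_B(1),\qquad
U_S\ge\int_0^{s_1}yQ_S\,dt+\frac{1-s_1}2\,Q_S(1).
\end{equation}
The densities of the continuous parts satisfy $\theta x(t)=tf_B(t)$ and $\theta y(t)=(v-t)f_S(t)$. Since $\GFT+\lambda\Rev=(1+\lambda)(\GFT-\theta U_B-\theta U_S)$, we obtain
\[
\GFT(q;H^0)+\lambda\Rev(q;H^0)\le(1+\lambda)\,\E\big[q(B,S)(\varphi_B(B)-\varphi_S(S))\big],
\]
where
\[
\varphi_B(b)=\begin{cases}0,&b_0\le b<1,\\ v,&b=1,\\ 4,&b=4,\end{cases}
\qquad
\varphi_S(s)=\begin{cases}0,&s=0,\\ v,&0<s\le s_1,\\ 1+\theta(1-s_1),&s=1.\end{cases}
\]
Let $L:=(1+\lambda)\,\E[(\varphi_B(B)-\varphi_S(S))^+]$. By Lemma~\ref{lem:monotone}, $\SB(H^0)\le L$. Identifying each posted spread with its allocation, define
\[
N_0:=P_{0,1}+P_{1,4}-P_{0,4},\qquad
N_1:=P_{0,b_0}+P_{s_1,1}+P_{1,4}-P_{0,1}-P_{s_1,4}.
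\]
Each is the indicator of a union of posted-spread trade regions, so both lie in $\cM$. On the support, $N_0$ trades exactly when $\varphi_B>\varphi_S$, and $N_1$ trades exactly when $\varphi_B\ge\varphi_S$. Both satisfy \eqref{eq:rents} with equality. Therefore
\begin{equation}\label{eq:tie}
\GFT(N_i;H^0)+\lambda\Rev(N_i;H^0)=L\qquad(i=0,1).
\end{equation}

\xhdr{The second-best values.}
Revenue is linear in the allocation. With $p_\eta=(1+\eta)p\le2p$ and $a^2=64p$, the formula for posted spreads gives
\begin{align*}
\Rev(N_0;H^\eta)&=\frac{a^2}2+(3-2a)\,p_\eta\ \ge\ 32p,\\
\Rev(N_1;H^\eta)&=\frac a2\,(b_0+1-s_1-a)+\Big(1+\frac{s_1}2\Big)p_\eta\ \le\ -22p+3p\ <\ 0 .
\end{align*}
So for each $\eta\in[0,1]$, some mixture of $N_0$ and $N_1$ has zero revenue under $H^\eta$. Passing from $H^0$ to $H^\eta$ moves buyer mass $\eta p$ from $1$ to $4$. This raises both revenues by at least $\eta p$, and it does not lower the GFT of any mechanism in $\cM$. By \eqref{eq:tie}, the zero-revenue mixture has GFT at least $L+\lambda\eta p$. Hence $\SB(H^0)=L$ and $\SB(H^\eta)\ge L+\lambda\eta p$. Moreover,
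\[
32\lambda p\le\lambda\Rev(N_0;H^0)\le L\le(1+\lambda)\Big(\frac{a^2}2+4p\Big)=36(1+\lambda)p\le41\lambda p .
\]

\xhdr{Separation and divergence.}
Let $M$ be feasible on $H^0$, with allocation $q$. Since $0\le S\le1$,
\[
\GFT(M;H^\eta)=\GFT(M;H^0)+\eta p\,\E\big[q(4,S)(4-S)-q(1,S)(1-S)\big]\le L+4\eta p .
\]
Using $\lambda-4\ge\lambda/2$ and $L+\lambda\eta p\le42\lambda p$, we get
\[
\frac{\GFT(M;H^\eta)}{\SB(H^\eta)}\le1-\frac{(\lambda-4)\eta p}{L+\lambda\eta p}\le1-\frac\eta{84}.
\]
Finally, the instances differ only in the masses of two buyer atoms. The chi-square bound gives $\KL(H^\eta\|H^0)\le(\eta p)^2\big(\frac1p+\frac1{a-p}\big)\le2p\eta^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mult-lower}}

\begin{proof}
The problem is invariant under scaling of the types, so we may choose $h$.

(a) Let $h=3$ and $\kappa\ge72$, and take $p=24/\kappa$ in Lemma~\ref{lem:regular-pair}. Then $\SB(D^\pm)\ge p/8=h/\kappa$. For $\eta=C\alpha\le\eta_0$, the separation $cp\eta$ exceeds $2p\alpha\ge\alpha\SB(D^+)$. Lemma~\ref{lem:testing} gives $m\ge c\log(1/\gamma)/(p\alpha^2)$.

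(b) Let $h=4$ and $\kappa\ge64^8$. By continuity, there is $\lambda\ge8$ with
\[
\kappa=\frac{8\cdot64^\lambda}{\lambda}=\frac1{8\lambda p}.
\]
Then $\kappa\le64^\lambda$, so $1/p=8\kappa\lambda\ge8\kappa\log_{64}\kappa$. Let $\eta=85\alpha\le1$. By Lemma~\ref{lem:irregular-pair}, both $H^0$ and $H^\eta$ have second-best GFT at least $32\lambda p=h/\kappa$, and no mechanism that is feasible on $H^0$ is a $(1-\alpha)$-approximation on $H^\eta$. Lemma~\ref{lem:testing} gives
\[
m\ge\frac{c\log(1/\gamma)}{p\,\alpha^2}\ge c\,\frac{\kappa\log\kappa}{\alpha^2}\log\frac1\gamma . \qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:mhr}}

\subsection{Proof of Lemma~\ref{lem:I-mhr}}

\begin{proof}
Write $R=R(D)$. The tail $x$ is continuous and log-concave, with $x(0)=1$. For $s\ge0$ with $x(s)>0$, let $\tau(s)>0$ be the least number such that $x(s+\tau(s))=x(s)/e$. Log-concavity gives $\tau(s)\le\tau(0)$ and
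\begin{equation}\label{eq:mhr-tail}
x(s+t)\le x(s)\,e^{1-t/\tau(s)}\qquad(t\ge0).
\end{equation}
Markov's inequality gives $\tau(0)\le e\,\E[B]$. The posted spread $P_{s,s+\tau(s)}$ shows that $\tau(s)x(s)y(s)\le eR$. Hence
\[
\int_s^\infty\sqrt{x(t)}\,dt\le2\sqrt e\,\tau(s)\sqrt{x(s)}\le C\sqrt{\frac{\E[B]\,R}{y(s)}} .
\]
The outer inequality is trivial if $x(s)=0$. Averaging over $s=S$ and using $\E[y(S)^{-1/2}]\le2$, we get $\int\sqrt x\,y\,dt\le C\sqrt{\E[B]R}$.

For the other half of $I(D)$, we use $y(t)\le R/((B-t)x(B))$ for $t<B$, and $y=0$ below zero:
\[
\int x\sqrt y\,dt=\E\int_0^B\sqrt{y(t)}\,dt\le2\sqrt R\;\E\sqrt{\frac B{x(B)}} .
\]
By \eqref{eq:mhr-tail} with $s=0$, we have $B\le\tau(0)\,(1+\log(1/x(B)))$. Since $x(B)$ is uniform on $(0,1)$, the last expectation is at most
\[
\sqrt{\tau(0)}\int_0^1\sqrt{\frac{1+\log(1/u)}u}\,du\le C\sqrt{\E[B]} . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mhr-lower}}

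\begin{proof}
Let $\chi\ge96$, and take $p=32/\chi$ in Lemma~\ref{lem:regular-pair}. Both instances are regular and have nonnegative MHR marginals. They satisfy $\E[B]+\E[S]\le4=\chi p/8\le\chi\SB(D^\pm)$. For $\eta=C\alpha\le\eta_0$, the separation $cp\eta$ exceeds $\alpha\SB(D^+)$. Lemma~\ref{lem:testing} gives
\[
m\ge\frac{c\log(1/\gamma)}{p\,\alpha^2}=\Omega\Big(\frac\chi{\alpha^2}\log\frac1\gamma\Big). \qedhere
\]
\end{proof}

\end{document}
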